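\documentclass[10pt, a4paper, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsthm, mathtools}
\usepackage{a4wide}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{theor1}{Theorem 1}
\newtheorem*{theor2}{Theorem 2}
\newtheorem*{theor3}{Theorem 3}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\len}{len}

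\title[Newton--Okounkov bodies and an obstruction to mutations]{Global Newton--Okounkov bodies of Fano manifolds and an obstruction to combinatorial mutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14M25; Secondary 14J45, 14M15, 52B20, 52B45}
\keywords{Newton--Okounkov body, combinatorial mutation, Fano manifold, Cox ring, equidecomposability}

\begin{document}

\begin{abstract}
The standard Newton--Okounkov polytopes of a flag variety are connected by combinatorial mutations, and one piecewise-linear formula serves for all line bundles. In this paper, we show that the corresponding statement is false for Fano manifolds. We construct a Fano manifold of Picard number three with two valuations, each of which degenerates its Cox ring to a normal toric algebra, such that no degree-preserving piecewise unimodular bijection, continuous or not, exists between the two global Newton--Okounkov bodies. The obstruction is an invariant of Dehn type, namely the lattice perimeter of a polygon weighted by the Legendre symbol modulo $5$. By taking products, we obtain Fano manifolds with arbitrarily many inequivalent global Newton--Okounkov bodies.
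\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

Let $X$ be a smooth complex projective variety. A valuation $v$ of full rank on $\CC(X)$ turns the sections of a line bundle $\lambda$ into lattice points of a convex body $\Delta(X,\lambda,v)$, the Newton--Okounkov body \cite{KK, LM}. Lazarsfeld--Musta\c{t}\u{a} \cite{LM} showed that the bodies of the big line bundles are the fibers of one cone $C(X,v)$, the global Newton--Okounkov body. In the most favorable case, this cone is rational polyhedral and each of its lattice points is the value of a section. We then call $v$ \emph{saturated}. Such a valuation gives a polyhedral parametrization of a basis of $H^0(X,\lambda)$ for every $\lambda$, and a degeneration of $X$ to a normal toric variety for every ample $\lambda$ (see \cite{And}).

Two saturated valuations count the same numbers $\dim H^0(X,\lambda)$, so it is natural to ask for a piecewise-linear map which explains this coincidence. Fujita--Higashitani \cite{FH} studied the problem of comparing different valuations in the case of flag varieties. They proved in type $A$ that string polytopes, Nakashima--Zelevinsky polytopes, and FFLV polytopes are joined by the combinatorial mutations of Akhtar--Coates--Galkin--Kasprzyk \cite{ACGK}. The maps which they decompose into mutations, namely tropicalized cluster mutations \cite{FO} and transfer maps \cite{ABS}, are each given by a single piecewise-linear formula in the weight and the point. Hence these maps identify the global bodies. Piecewise-linear relations between Newton--Okounkov bodies have also been found for plabic graphs by Rietsch--Williams \cite{RW}, for adjacent prime cones by Escobar--Harada and Ilten \cite{EH}, and for block diagonal matching fields by Clarke--Higashitani--Mohammadi \cite{CHM}. The polyptych lattices of Escobar--Harada--Manon \cite{EHM} give a general framework for such relations (see also \cite{FH2}).

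Mirror symmetry suggests that Fano manifolds are the natural setting for a general theorem. The polygons of the $\mathbb{Q}$-Gorenstein toric degenerations of a smooth del Pezzo surface form one mutation class \cite{KNP, Lut}, and there are conjectures of the same kind for anticanonical degenerations in every dimension \cite{CKPT, Cor}. This leads to the following question.
\begin{center}
\emph{Are the global Newton--Okounkov bodies of any two saturated valuations\\ on a Fano manifold related by combinatorial mutations?}
\end{center}
The purpose of the present paper is to show that the answer is negative, and that it stays negative if mutations are replaced by arbitrary piecewise unimodular bijections.

\begin{ntn}
We work over $\CC$. A \emph{Fano manifold} is a smooth projective variety with ample anticanonical class. For a lattice $M$, we put $M_\RR \coloneqq M \otimes_\ZZ \RR$. By a \emph{cell}, we mean the relative interior of a rational polyhedral cone.
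\end{ntn}

We say that $C(X,v)$ and $C(X,v')$ are \emph{equidecomposable} if they can be partitioned into finitely many cells which are matched by lattice isomorphisms preserving the degree in $\Pic(X)$; see Definition \ref{d:equi}. Our main result is the following.

\begin{theor1}[Theorem \ref{t:main}]
For every $n \geq 79$, there exist a Fano manifold $X$ of dimension $n$ and Picard number $3$, and saturated valuations $v_1, v_2$ on $\CC(X)$, with the following properties.
\begin{enumerate}
\item[(1)] The global Newton--Okounkov bodies $C(X,v_1)$ and $C(X,v_2)$ are not equidecomposable.
\item[(2)] No composition of graded combinatorial mutations and graded unimodular transformations carries $\Delta(X,\lambda,v_1)$ onto $\Delta(X,\lambda,v_2)$ for all big $\lambda$, even if the intermediate images are allowed to be non-convex.
\end{enumerate}
\end{theor1}

There is always a degree-preserving bijection between the lattice points of the two cones, for instance the Jordan--H\"older bijection of Berenstein--Grigoriev \cite{BG}. By Theorem 1, no such bijection is piecewise unimodular in our example. In particular, $v_1$ and $v_2$ cannot correspond to two seeds of a cluster pattern, or to two charts of a polyptych lattice, whose transition map preserves degrees and identifies the two cones. The number of equivalence classes is also unbounded.

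\begin{theor2}[Theorem \ref{t:powers}]
For every $r \geq 1$, the Fano manifold $X^r$ has $2^r$ saturated valuations, no two of which have equidecomposable global Newton--Okounkov bodies.
\end{theor2}

The two cones have the same number of lattice points in each degree, so we need an invariant which is finer than the Ehrhart series. For lattice polytopes, Liu--Tang--Tao \cite{LTT} recently proved that the Ehrhart polynomial is a complete invariant of equidecomposability. We find a further invariant when the grading group has torsion. Let $Q \subseteq \RR^2$ be a rational polygon, and $\chi \colon \ZZ \times \ZZ^2 \to \ZZ/5\ZZ$ a homomorphism. We grade the cone over $Q$ by the height together with $\chi$, and set
\[
\per_\chi(Q) \coloneqq \sum_{E} \left(\frac{\chi(0,d_E)}{5}\right) \len(E).
\]
Here $E$ runs over the edges of $Q$, the vector $d_E$ is primitive and parallel to $E$, the number $\len(E)$ is the lattice length, and the bracket is the Legendre symbol.

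\begin{theor3}[Theorem \ref{t:perimeter}]
The number $\per_\chi(Q)$ is invariant under equidecompositions of cones graded by $\ZZ \oplus \ZZ/5\ZZ$.
\end{theor3}

This is a Hadwiger-type invariant. Its closest relatives known to us are the edge weights by which Turner--Wu \cite{TW} distinguished Ehrhart-equivalent rational triangles, and the determinant invariant of Reichstein--Youssin \cite{RY} in equivariant birational geometry.

Let us explain how it arises on a Fano manifold. An automorphism of order $5$ of the quintic del Pezzo surface has two fixed points, with tangent weights $(1,-1)$ and $(2,-2)$. Each fixed point is the center of a valuation which degenerates the surface to $\PP(1,4,5)$, one of the toric degenerations listed by Hacking--Prokhorov \cite{HP}. The two triangles are equal, but their weighted perimeters are $5$ and $-5$. The Picard group of a Fano manifold has no torsion. We therefore construct $X$ as a quintic del Pezzo fibration with monodromy of order $5$ around a rigid divisor whose class is divisible by $5$. The torsion reappears when we pass to a face of $C(X,v)$ and divide by the ray of this divisor.

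Our argument uses line bundles outside the nef cone. It does not decide whether the two polytopes of one fixed ample line bundle, such as $-K_X$, are mutation equivalent, and so it does not settle the conjectures of \cite{CKPT, Cor}. It also leaves the question above open for flag varieties; see Remark \ref{r:limits}.

\section{Global Newton--Okounkov bodies and combinatorial mutations}\label{s:global}

In Section \ref{ss:NO}, we fix our conventions on global Newton--Okounkov bodies. In Section \ref{ss:mutation}, we define the equivalence relations which we consider.

\subsection{Basic definitions on global Newton--Okounkov bodies}\label{ss:NO}

Let $X$ be a smooth projective variety of dimension $n$ such that $\Lambda \coloneqq \Pic(X)$ is a lattice. We lift $\Lambda$ to a group of divisors, so that each $H^0(X,\lambda)$ is a subspace of $\CC(X)$. Fix a total order on $\ZZ^n$ compatible with addition. By a \emph{valuation}, we mean a surjective homomorphism $v \colon \CC(X)^\times \to \ZZ^n$ which vanishes on $\CC^\times$ and satisfies $v(f+g) \geq \min\{v(f),v(g)\}$ whenever $f+g \neq 0$. We also require \emph{one-dimensional leaves}: if $v(f)=v(g)$, then there is $c \in \CC^\times$ such that $f=cg$ or $v(f-cg)>v(f)$. A subspace of $\CC(X)$ of finite dimension $d$ then takes exactly $d$ values.

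\begin{defi}[{cf.\ \cite[Section 4]{LM}}]
Put
\[
S(X,v) \coloneqq \{(\lambda, v(f)) \mid \lambda \in \Lambda,\ f \in H^0(X,\lambda) \setminus \{0\}\} \subseteq \Lambda \times \ZZ^n.
\]
The \emph{global Newton--Okounkov body} $C(X,v)$ is the closed convex cone spanned by $S(X,v)$. The valuation $v$ is \emph{saturated} if $C(X,v)$ is rational polyhedral and $S(X,v) = C(X,v) \cap (\Lambda \times \ZZ^n)$.
\end{defi}

Assume that $v$ is saturated. The fiber of $C(X,v)$ over $\lambda \in \Lambda$ is then the Newton--Okounkov body
\[
\Delta(X,\lambda,v) = \overline{\textstyle\bigcup_{k>0} \frac{1}{k}\, v(H^0(X,k\lambda) \setminus \{0\})}.
\]
It is a rational polytope whose $k$-th dilate has $\dim H^0(X,k\lambda)$ lattice points. Another lift of $\Lambda$ translates these polytopes by a linear function of $\lambda$, which has no effect on what follows.

\subsection{Combinatorial mutations of graded cones}\label{ss:mutation}

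Let $\Gamma$ be a finitely generated abelian group. A \emph{$\Gamma$-graded cone} consists of a lattice $M$, a homomorphism $\deg \colon M \to \Gamma$, and a rational polyhedral cone $C \subseteq M_\RR$. For a saturated valuation $v$, the first projection makes $C(X,v)$ a $\Lambda$-graded cone. For a cell $\sigma \subseteq M_\RR$, let $M_\sigma$ be the intersection of $M$ with the linear span of $\sigma$.

\begin{defi}\label{d:equi}
Two $\Gamma$-graded cones $C \subseteq M_\RR$ and $C' \subseteq M'_\RR$ are \emph{equidecomposable} if there are finite partitions into cells
\[
C = \bigsqcup_{\alpha \in I} \sigma_\alpha, \qquad C' = \bigsqcup_{\alpha \in I} \sigma'_\alpha,
\]
and degree-preserving isomorphisms $g_\alpha \colon M_{\sigma_\alpha} \to M'_{\sigma'_\alpha}$ whose real extensions map $\sigma_\alpha$ onto $\sigma'_\alpha$.
\end{defi}

The maps $g_\alpha$ need not agree along common boundaries, and they need not extend to degree-preserving maps on $M$.

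\begin{defi}[{cf.\ \cite[Section 3]{ACGK} and \cite[Section 3.1]{FH}}]
Let $w \in M$ be a primitive vector of degree $0$, and $F$ a lattice polytope in the dual space of $M_\RR$ which is orthogonal to $w$. The map
\[
\varphi_{w,F} \colon M_\RR \to M_\RR, \qquad p \mapsto p - \Bigl(\min_{f \in F} \langle p,f \rangle\Bigr) w,
\]
is called a \emph{graded combinatorial mutation}. A \emph{graded unimodular transformation} is a degree-preserving isomorphism of lattices.
\end{defi}

For $M = \Lambda \times \ZZ^n$, these maps preserve the fiber over each $\lambda$. We allow $F$ to have a component dual to $\Lambda$, so the walls of the mutation may move linearly with $\lambda$.

\begin{ex}
Let $X$ be a full flag variety of type $A$, so that $\Lambda$ is the weight lattice. A tropicalized cluster mutation does not depend on $\lambda$. By \cite[Section 3.2]{FH}, it is a graded combinatorial mutation followed by a graded unimodular transformation. The transfer map of \cite{ABS} from the Gelfand--Tsetlin polytope to the FFLV polytope is a composition of maps, each of which subtracts from one coordinate a maximum of other coordinates and of integral linear functions of $\lambda$. Each of these is a graded combinatorial mutation.
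\end{ex}

\begin{lem}\label{l:mutation}
Let $v,v'$ be saturated valuations, and $\Phi$ a composition of graded combinatorial mutations and graded unimodular transformations of $\Lambda \times \ZZ^n$. If $\Phi$ maps $\Delta(X,\lambda,v)$ onto $\Delta(X,\lambda,v')$ for every big $\lambda \in \Lambda$, then $C(X,v)$ and $C(X,v')$ are equidecomposable.
\end{lem}

\begin{proof}
The map $\varphi_{w,F}$ is a homeomorphism with inverse $\varphi_{-w,F}$. On each cone of the normal fan of $F$, it agrees with a graded unimodular transformation. Thus $\Phi$ is a positively homogeneous homeomorphism which agrees with a graded unimodular transformation on each cone of some complete rational fan. The rational points lying over big classes are dense in both global bodies, so $\Phi(C(X,v)) = C(X,v')$. Refine the fan so that $C(X,v)$ is a union of cones, and take their relative interiors.
\end{proof}

\section{An obstruction to equidecomposability}\label{s:obstruction}

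In Section \ref{ss:perimeter}, we prove Theorem 3. In Section \ref{ss:reduction}, we give two operations which will reduce our global bodies to cones over polygons.

\subsection{The weighted perimeter}\label{ss:perimeter}

We write the points of $\ZZ^3$ as $(h;i,j)$, and call $h$ the \emph{height}. For a rational convex polygon $Q \subseteq \RR^2$, let $\cone(Q)$ be the cone spanned by $\{1\} \times Q$. Given a homomorphism $\chi \colon \ZZ^3 \to \ZZ/5\ZZ$, we write $\cone(Q,\chi)$ for this cone graded by $(h,\chi) \colon \ZZ^3 \to \ZZ \oplus \ZZ/5\ZZ$.

Let $E$ be a rational line or segment in $\RR^2$ with primitive direction $d \in \ZZ^2$. We set
\[
\epsilon_\chi(E) \coloneqq
\begin{cases}
1 & \text{if } \chi(0;d) = \pm 1,\\
-1 & \text{if } \chi(0;d) = \pm 2,\\
0 & \text{if } \chi(0;d) = 0,
\end{cases}
\]
and measure lengths along $E$ so that $d$ has length $1$. As in the introduction, $\per_\chi(Q)$ is the sum of $\epsilon_\chi(E) \len(E)$ over the edges $E$ of $Q$.

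\begin{thm}\label{t:perimeter}
If $\cone(Q,\chi)$ and $\cone(Q',\chi')$ are equidecomposable, then $\per_\chi(Q) = \per_{\chi'}(Q')$.
\end{thm}

\begin{proof}
Slicing the nonzero cells at height $1$, we obtain partitions $Q = \bigsqcup P_\alpha$ and $Q' = \bigsqcup P'_\alpha$ into rational points, open segments, and open polygons. For such a set $P$, define
\[
\nu_\chi(P) \coloneqq
\begin{cases}
0 & \text{if } \dim P = 0,\\
\epsilon_\chi(P) \len(P) & \text{if } \dim P = 1,\\
-\frac{1}{2} \per_\chi(\overline{P}) & \text{if } \dim P = 2.
\end{cases}
\]
Since $g_\alpha$ preserves the height, it induces an affine bijection $P_\alpha \to P'_\alpha$. Its linear part identifies the lattices of integral vectors parallel to $P_\alpha$ and to $P'_\alpha$, and takes $\chi$ to $\chi'$. Hence $\nu_\chi(P_\alpha) = \nu_{\chi'}(P'_\alpha)$, and it suffices to prove that
\begin{equation}\label{eq:additive}
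\sum_\alpha \nu_\chi(P_\alpha) = \frac{1}{2} \per_\chi(Q).
\end{equation}

Let $f$ be a linear combination of indicator functions of rational points, segments, and polygons, and let $\ell$ be a rational line. For all but finitely many $p \in \ell$, the function $f$ has limits $f_+(p)$ and $f_-(p)$ from the two sides of $\ell$. Put
\[
J(f) \coloneqq \sum_\ell \epsilon_\chi(\ell) \int_\ell \Bigl( f(p) - \frac{f_+(p)+f_-(p)}{2} \Bigr)\, dp,
\]
where $dp$ is the lattice length. Only finitely many lines contribute, and $J$ is linear in $f$. The integrand equals $1$ along an open segment, $-\frac12$ along the edges of an open polygon, and $\frac12$ along the edges of a closed polygon. In each case, it vanishes almost everywhere else. Thus $J(\mathbf{1}_{P_\alpha}) = \nu_\chi(P_\alpha)$ and $J(\mathbf{1}_Q) = \frac12 \per_\chi(Q)$. Since $\mathbf{1}_Q = \sum_\alpha \mathbf{1}_{P_\alpha}$, we obtain \eqref{eq:additive}.
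\end{proof}

\begin{ex}\label{ex:triangle}
In the rest of the paper, $Q$ denotes the triangle
\[
Q \coloneqq \conv\{(0,0),\ (\tfrac52,0),\ (0,2)\}.
\]
Its edges have primitive directions $(1,0)$, $(0,1)$, $(5,-4)$, and lengths $\frac52$, $2$, $\frac12$. On each of these directions, $i-j \equiv \pm 1 \pmod 5$. Hence, for
\[
\chi_1(h;i,j) \coloneqq h - 2(i-j), \qquad \chi_2(h;i,j) \coloneqq h + (i-j),
\]
we have $\per_{\chi_1}(Q) = -5$ and $\per_{\chi_2}(Q) = 5$. So $\cone(Q,\chi_1)$ and $\cone(Q,\chi_2)$ are not equidecomposable.
\end{ex}

\subsection{Faces and quotients}\label{ss:reduction}

\begin{prop}\label{p:reduction}
Let $C \subseteq M_\RR$ and $C' \subseteq M'_\RR$ be equidecomposable $\Gamma$-graded cones.
\begin{enumerate}
\item[(1)] Let $\phi \colon \Gamma \to \ZZ$ be a homomorphism such that $\phi \circ \deg$ is nonnegative on $C$ and on $C'$. Then the faces of $C$ and $C'$ on which it vanishes are equidecomposable as $\ker(\phi)$-graded cones.
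\item[(2)] Let $\gamma \in \Gamma$. Assume that $C$ and $C'$ each contain exactly one lattice point of degree $\gamma$, and that these points $\varepsilon$ and $\varepsilon'$ are primitive. Then the images of $C$ in $(M/\ZZ\varepsilon)_\RR$ and of $C'$ in $(M'/\ZZ\varepsilon')_\RR$ are equidecomposable as $(\Gamma/\ZZ\gamma)$-graded cones.
\end{enumerate}
\end{prop}

\begin{proof}
We use the notation of Definition \ref{d:equi}. A linear function which is nonnegative on a cell is either zero or positive on the whole cell. The maps $g_\alpha$ respect this alternative, which proves (1).

For (2), let $I_0$ be the set of $\alpha \in I$ such that $\varepsilon$ lies in the closure of $\sigma_\alpha$. If $\alpha \in I_0$, then $g_\alpha(\varepsilon)$ is a lattice point of $C'$ of degree $\gamma$, so $g_\alpha(\varepsilon) = \varepsilon'$. By symmetry, $I_0$ is also the set of $\alpha$ such that $\varepsilon'$ lies in the closure of $\sigma'_\alpha$.

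We claim that the images of the cells $\sigma_\alpha$, $\alpha \in I_0$, partition the image of $C$. Take $p \in C$. The half-line $p + \RR_{\geq 0}\varepsilon$ is covered by finitely many convex sets $\sigma_\alpha$, so one of them contains $p+t\varepsilon$ for all large $t$. Its closure contains $\varepsilon = \lim_{t \to \infty} (p+t\varepsilon)/t$. Thus the images cover. For $\alpha \in I_0$, we have $\sigma_\alpha + \RR_{\geq 0}\varepsilon \subseteq \sigma_\alpha$. Hence two such cells meet as soon as their images meet, and the claim follows. The same holds for $C'$.

Finally, for $\alpha \in I_0$, the image of $\sigma_\alpha$ is a cell whose lattice is $M_{\sigma_\alpha}/\ZZ\varepsilon$. The maps induced by the $g_\alpha$, $\alpha \in I_0$, give the required equidecomposition.
\end{proof}

\section{Case of a family of quintic del Pezzo surfaces}\label{s:dP}

In this section, we realize Example \ref{ex:triangle} by two valuations on one bigraded ring $R$. We study the ring in Section \ref{ss:ring}, and compute the two value semigroups in Section \ref{ss:two}.

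\subsection{Linear sections of the Grassmannian $\mathrm{Gr}(2,5)$}\label{ss:ring}

Let $R$ be the quotient of the polynomial ring $\CC[u_0,u_1,u_2,u_3,u_4,u_6,e]$ by the relations
\begin{equation}\label{eq:relations}
\begin{gathered}
u_1u_3 = u_0u_4 + u_2^2, \qquad u_1u_4 = u_2u_3 + e u_0^2, \qquad u_2u_4 = u_0u_6 + u_3^2,\\
e u_0u_2 = u_1u_6 + u_3u_4, \qquad e u_0u_3 = u_2u_6 + u_4^2.
\end{gathered}
\end{equation}
It is bigraded by $\deg u_i = (1,i)$ and $\deg e = (0,5)$. We write bidegrees as $(h,\mu)$, and put $R_h \coloneqq \bigoplus_\mu R_{(h,\mu)}$. Note that $h+\mu$ is a positive grading. The equations \eqref{eq:relations} are the Pl\"ucker relations $p_{ik}p_{jl} = p_{ij}p_{kl} + p_{il}p_{jk}$, $i<j<k<l$, of $\mathrm{Gr}(2,5)$ after the substitution
\[
p_{15}=u_0,\quad p_{14}=u_1,\quad p_{13}=p_{45}=u_2,\quad p_{12}=p_{35}=u_3,\quad p_{25}=p_{34}=u_4,\quad p_{24}=eu_0,\quad p_{23}=u_6.
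\]
Thus, if $P$ denotes the Pl\"ucker algebra, then
\begin{equation}\label{eq:section}
R = P[e]/(p_{13}-p_{45},\ p_{12}-p_{35},\ p_{25}-p_{34},\ p_{24}-ep_{15}).
\end{equation}
Recall that $P$ is Cohen--Macaulay of dimension $7$, with Hilbert series $(1+3q+q^2)/(1-q)^7$.

\begin{prop}\label{p:ring}
The ring $R$ has the following properties.
\begin{enumerate}
\item[(1)] The rings $R$, $R/(e)$, and $R/(u_0)$ are domains, and $\dim R = 4$.
\item[(2)] The $\CC[e]$-module $R_h$ is free of rank $(5h^2+5h+2)/2$.
\item[(3)] We have $R[u_0^{-1}] = \CC[u_0^{\pm 1},u_1,u_2,u_3]$, with algebraically independent generators.
\end{enumerate}
\end{prop}

\begin{proof}
Consider a solution of \eqref{eq:relations} with $u_0=0$. If $u_1 \neq 0$, then $u_1$ and $u_2$ determine $u_3,u_4,u_6$. If $u_1=0$, then $u_2=u_3=u_4=0$. Hence $R/(e,u_0)$ has dimension at most $2$. It is the quotient of $P$ by five linear forms, which therefore form a regular sequence. So $u_0$ is a nonzerodivisor on $R/(e)$. With respect to $h$, the Hilbert series of $R/(e)$ and $R/(e,u_0)$ are
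\[
\frac{1+3q+q^2}{(1-q)^3} = \sum_{h \geq 0} \frac{5h^2+5h+2}{2}\, q^h, \qquad \frac{1+3q+q^2}{(1-q)^2} = 1 + \sum_{h \geq 1} 5h\, q^h.
\]
Moreover, $e$ followed by the four equations in \eqref{eq:section} is a regular sequence in $P[e]$. These elements are homogeneous for the positive grading $h+\mu$, so they can be permuted. Hence $e$ is a nonzerodivisor on $R$. This gives (2) and $\dim R=4$.

The substitution $(u_1,u_2,u_3,u_4,u_6) \mapsto (a,a\theta,a\theta^2,a\theta^3,-a\theta^5)$ defines a homomorphism $R/(e,u_0) \to \CC[a,\theta]$. For $h \geq 1$, the sums of $h$ elements of $\{0,1,2,3,5\}$ are the integers in $[0,5h]$ other than $5h-1$. So the image has dimension $5h$ in degree $h$, and the homomorphism is injective. Thus $R/(e,u_0)$ is a domain. A positively graded ring is a domain if its quotient by a homogeneous nonzerodivisor of positive degree is one. Hence $R/(e)$ and $R$ are domains. Since $e$ occurs in \eqref{eq:relations} only through $eu_0$, we have $R/(u_0) = (R/(e,u_0))[e]$. This proves (1).

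After inverting $u_0$, the first three relations express $u_4$, $e$, and $u_6$ in terms of $u_0,\ldots,u_3$. As $\dim R=4$, we obtain (3).
\end{proof}

We use two systems of coordinates $(u,s,t,e)$ on the fraction field of $R$. In the first one, $u \coloneqq u_6$, $s \coloneqq u_4/u_6$, and $t \coloneqq u_3/u_6$. Solving the last three relations in \eqref{eq:relations}, we find
\begin{equation}\label{eq:chart1}
\frac{u_2}{u} = -\frac{s^2+et^3}{1-est}, \qquad \frac{u_0}{u} = -\frac{t^2+s^3}{1-est}, \qquad \frac{u_1}{u} = -st + e\,\frac{u_0u_2}{u^2}.
\end{equation}
In the second one, $u \coloneqq u_1$, $s \coloneqq u_2/u_1$, and $t \coloneqq u_0/u_1$. The first, second, and fourth relations give
\begin{equation}\label{eq:chart2}
\frac{u_3}{u} = \frac{s^2+et^3}{1-st}, \qquad \frac{u_4}{u} = \frac{et^2+s^3}{1-st}, \qquad \frac{u_6}{u} = est - \frac{u_3u_4}{u^2}.
\end{equation}
The denominators are nonzero, as one sees by reducing modulo $(e,u_0)$. In both cases, $u,s,t,e$ generate the fraction field, and hence they are algebraically independent.

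\begin{prop}\label{p:smooth}
Let $U \subseteq \Spec R$ be the open set on which some $u_i$ is nonzero. Then $U$ is smooth, and it carries a nowhere vanishing $4$-form $\Omega$ of bidegree $(1,6)$.
\end{prop}

\begin{proof}
The locus $u_0 \neq 0$ is smooth by Proposition \ref{p:ring} (3). Near a point with $u_0=0$ and $u_1 \neq 0$, the functions $u_0,u_1,u_2,e$ are local coordinates by \eqref{eq:chart2}. At the remaining points of $U$, we have $u_0=\cdots=u_4=0$ and $u_6 \neq 0$. There the last three relations have differentials $u_6\,du_0$, $u_6\,du_1$, $u_6\,du_2$ up to sign. So the tangent space has dimension $4$, and $U$ is smooth.

Put $\Omega \coloneqq u_0^{-3}\, du_0 \wedge du_1 \wedge du_2 \wedge du_3$. This form has bidegree $(1,6)$, and it is regular and nonzero where $u_0 \neq 0$. The first formula in \eqref{eq:chart2} gives $\partial u_3/\partial e = u_0^3/(u_1^2-u_0u_2)$, and hence
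\[
\Omega = \frac{du_0 \wedge du_1 \wedge du_2 \wedge de}{u_1^2-u_0u_2}.
\]
So $\Omega$ has neither a zero nor a pole along the prime divisor $u_0=0$.
\end{proof}

\subsection{Two value semigroups}\label{ss:two}

Fix $a \in \{1,2\}$, and use the $a$-th system of coordinates. Let $f \in R$ be nonzero of bidegree $(h,\mu)$. By \eqref{eq:chart1} and \eqref{eq:chart2}, we can expand $f/u^h$ in $\CC[e][[s,t]]$. Each monomial $s^it^je^k$ of this expansion satisfies $\mu = \mu_a(h;i,j;k)$, where
\begin{equation}\label{eq:weights}
\mu_1(h;i,j;k) \coloneqq 6h-2i-3j+5k, \qquad \mu_2(h;i,j;k) \coloneqq h+i-j+5k.
\end{equation}
In particular, $(i,j)$ determines $k$. Order $\ZZ^4$ lexicographically by $(3i+4j,\,i,\,h,\,k)$, and define $w_a(f) \in \ZZ^4$ to be the smallest $(h;i,j;k)$ such that $s^it^je^k$ occurs in $f/u^h$. This is a lowest term valuation. It is additive on products and has one-dimensional leaves on each $R_{(h,\mu)}$. Let $S_a \subseteq \ZZ^4$ be the semigroup of its values.

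Define convex functions on $\cone(Q)$ by
\[
\psi_1 \coloneqq 0, \qquad \psi_2(h;i,j) \coloneqq \max\{0,\ \tfrac12 i+j-h,\ i+\tfrac32 j-2h\},
\]
and put
\[
C_a \coloneqq \{(p;k) \in \RR^3 \times \RR \mid p \in \cone(Q),\ k \geq \psi_a(p)\}.
\]
We regard $C_a$ as a $\ZZ^2$-graded cone by means of $(h,\mu_a)$.

\begin{thm}\label{t:semigroups}
For $a=1,2$, we have $S_a = C_a \cap \ZZ^4$.
\end{thm}

\begin{proof}
\noindent\textbf{The first step}.
We show that $C_a \cap \ZZ^4 \subseteq S_a$. Put $f_1 \coloneqq u_0u_2-u_1^2$ and $f_2 \coloneqq eu_3u_4-u_6^2$. Up to monomials with $3i+4j \geq 20$, we have $f_1/u^2 = s^5$ in the first system of coordinates, and $f_2/u^2 = es^5$ in the second one. Hence $w_a(e) = (0;0,0;1)$, and we have the following elements with value $(p;k)$.
\[
\begin{array}{c|ccccccc}
 & p_0 & p_1 & p_2 & p_3 & p_4 & p' & p''\\
p & (1;2,0) & (1;0,0) & (1;0,1) & (1;0,2) & (2;5,0) & (1;1,0) & (1;1,1)\\ \hline
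\text{element for } w_1 & u_2 & u_6 & u_3 & u_0 & f_1 & u_4 & u_1\\
k & 0&0&0&0&0&0&0\\ \hline
\text{element for } w_2 & u_3 & u_1 & u_0 & u_4 & f_2 & u_2 & u_6\\
k & 0&0&0&1&1&0&1
\end{array}
\]
The cone over $Q$ is subdivided into the three simplicial cones
\[
\tau_1 \coloneqq \langle p_0,p_1,p_2 \rangle, \qquad \tau_2 \coloneqq \langle p_0,p_2,p_3 \rangle, \qquad \tau_3 \coloneqq \langle p_0,p_3,p_4 \rangle.
\]
On $\tau_b$, the function $\psi_2$ equals the $b$-th linear function in its definition. We have $k=\psi_a(p)$ throughout the table, except that $\psi_2(p'') = \frac12$. The generators of each $\tau_b$ span a sublattice of index $2$, and $2p' = p_0+p_1$ and $2p'' = p_0+p_3$. So each lattice point $p \in \tau_b$ is a nonnegative integral combination of the generators of $\tau_b$, plus at most one copy of $p'$ (if $b=1$) or of $p''$ (if $b=2,3$). The corresponding product of elements in the table has value $(p;\lceil \psi_a(p) \rceil)$. Multiplying by powers of $e$, we obtain the inclusion.

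\smallskip
\noindent\textbf{The second step}.
We determine the projection of $S_a$ to $\ZZ^3$. Since $S_a$ is stable under adding $(0;0,0;1)$ and satisfies $k \geq 0$, each nonempty fiber of this projection has the form $\{(p;k) \mid k \geq \kappa_a(p)\}$ for an integer $\kappa_a(p) \geq 0$. The number of elements of $S_a$ of bidegree $(h,\mu)$ is $\dim R_{(h,\mu)}$. Therefore
\begin{equation}\label{eq:generators}
\sum_{p \text{ of height } h} q^{\mu_a(p;\kappa_a(p))} = (1-q^5) \sum_\mu (\dim R_{(h,\mu)})\, q^\mu,
\end{equation}
where $p$ runs over the projection. The right-hand side is the Hilbert series of $R_h/eR_h$. By Proposition \ref{p:ring} (2), the projection thus has $(5h^2+5h+2)/2$ points of height $h$.

On the other hand, $\tau_1 \cup \tau_2$ contains $(h+1)(2h+1)$ lattice points of height $h$. For $1 \leq c \leq h/2$, there are $2(h-2c)+1$ lattice points of height $h$ in $\tau_3$ whose coefficient of $p_4$ is $c$. These add up to $h(h-1)/2$, so the total is again $(5h^2+5h+2)/2$. By the first step, the projection of $S_a$ is exactly $\cone(Q) \cap \ZZ^3$, and $0 \leq \kappa_a \leq \lceil \psi_a \rceil$. This proves the theorem for $a=1$.

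\smallskip
\noindent\textbf{The third step}.
It remains to show that $\kappa_2 \geq \psi_2$. By \eqref{eq:generators}, the sum of $\mu_a(p;\kappa_a(p))$ over the lattice points $p \in \cone(Q)$ of height $h$ does not depend on $a$. The triangle $Q$ has area $\frac52$, and $6-2i-3j$ takes the values $6,1,0$ at its vertices. Computing with $a=1$, we see that the sum is $\frac{35}{6}h^3+O(h^2)$.

The slices of $\tau_1,\tau_2,\tau_3$ at height $1$ have areas $1,1,\frac12$. At their vertices, $\mu_2(p;\psi_2(p))$ takes the values $(3,1,0)$, $(3,0,4)$, $(3,4,6)$. Its integral over $Q$ is therefore
\[
\frac43+\frac73+\frac{13}{6} = \frac{35}{6}.
\]
Comparing the two computations, we obtain
\begin{equation}\label{eq:defect}
\sum_{p \text{ of height } h} \bigl(\lceil \psi_2(p) \rceil - \kappa_2(p)\bigr) = O(h^2),
\end{equation}
where all summands are nonnegative. Suppose that $\delta \coloneqq \psi_2(p^*)-\kappa_2(p^*)$ is positive for a lattice point $p^* \in \tau_b$ of height $h^*$. Since $\kappa_2$ is subadditive and $\psi_2$ is linear on $\tau_b$, every lattice point $p \in \tau_b$ of height $l$ satisfies
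\[
\kappa_2(lp^*+p) \leq l\kappa_2(p^*) + \lceil \psi_2(p) \rceil \leq \psi_2(lp^*+p) - l\delta + 1.
\]
The number of such $p$ grows like $l^2$. So at $h=l(h^*+1)$, the left-hand side of \eqref{eq:defect} grows at least like $l^3$. This is a contradiction.
\end{proof}

\begin{rem}
The fiber $e=1$ of \eqref{eq:relations} is the quintic del Pezzo surface in $\PP^5$, and a primitive fifth root of unity $\zeta$ acts on it by $u_i \mapsto \zeta^i u_i$. The two fixed points are the coordinate points of $u_6$ and $u_1$, and these are the centers of $w_1$ and $w_2$. The quotient is a del Pezzo surface of degree $1$ with two singular points of type $A_4$ (see \cite[Section 4]{Tre}). We do not use these facts below.
\end{rem}

\section{Case of Fano manifolds}\label{s:Fano}

In Section \ref{ss:construction}, we construct a ring $\cR$ which contains $R$ as the part lying over a face of its cone of degrees. In Section \ref{ss:Cox}, we show that $\cR$ is the Cox ring of a Fano manifold. In Section \ref{ss:proofs}, we prove Theorems 1 and 2.

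\subsection{A complete intersection over $R$}\label{ss:construction}

Fix $n \geq 79$, and put $N \coloneqq n-37 \geq 42$. We introduce three sets of variables
\[
x = (x_0,\ x_{jk} \mid 1 \leq j \leq 7,\ 1 \leq k \leq 5), \qquad y = (y_1,\ldots,y_7), \qquad z = (z_1,\ldots,z_N).
\]
Together, $x$ and $z$ consist of $36+N = n-1$ variables. For $1 \leq j \leq 7$, set
\[
b_j \coloneqq x_{j1}x_{j2}x_{j3}x_{j4}x_{j5} - x_0^5, \qquad G_j \coloneqq b_j + \sum_{l=1}^N z_l\, c_{jl}(x,z),
\]
where the $c_{jl}$ are general quartic forms.

\begin{lem}\label{l:snc}
At each point $(x,z) \neq 0$, the differentials of those $G_j$ which vanish there are linearly independent.
\end{lem}

\begin{proof}
Up to a scalar, $G_j$ is a general member of the linear system spanned by $b_j$ and the quintics in the ideal $(z)$. Its base locus in $\PP^{n-2}$ is contained in $\PP^{35} = \{z=0\}$. So the assertion holds outside $\PP^{35}$ by Bertini's theorem. On $\PP^{35}$, the matrix $(\partial G_j/\partial z_l)$ equals $(c_{jl}(x,0))$. The $7 \times N$ matrices of rank less than $7$ have codimension $N-6>35$. Hence a general $7 \times N$ matrix of quartics has rank $7$ at every point of $\PP^{35}$.
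\end{proof}

We define
\begin{equation}\label{eq:Cox}
\cR \coloneqq R[x,y,z]/(G_1-ey_1^5,\ \ldots,\ G_7-ey_7^5).
\end{equation}
This ring is graded by the lattice $\Lambda \coloneqq \ZZ\xi \oplus \ZZ\eta \oplus \ZZ H$, where
\[
\deg u_i = \xi+i\eta, \qquad \deg e = 5\eta, \qquad \deg x_0 = \deg x_{jk} = \deg z_l = H, \qquad \deg y_j = H-\eta.
\]
The homomorphism $\pi \colon \Lambda \to \ZZ$ given by $\xi,\eta \mapsto 1$ and $H \mapsto 2$ is positive on all these degrees. In particular, each $\cR_\lambda$ is finite-dimensional.

\begin{lem}\label{l:toric}
There are a lattice $L$ of rank $n-1$ and a rational polyhedral cone $D \subseteq L_\RR$ such that
\[
T \coloneqq \CC[x,y,z]/(b_1,\ldots,b_7) \simeq \CC[D \cap L],
\]
where the variables correspond to lattice points which generate $L$. The $b_j$ form a regular sequence.
\end{lem}

\begin{proof}
Let $L$ be the group of Laurent monomials in $x,y,z$ modulo the relations $x_{j1} \cdots x_{j5} = x_0^5$. Eliminating the $x_{j5}$, we see that $L$ is free of rank $n-1$. Write $m_0$ and $m_{jk}$ for the exponents of $x_0$ and $x_{jk}$. The concave piecewise-linear function
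\[
d \coloneqq m_0 + 5\sum_{j=1}^7 \min_k m_{jk}
\]
is well-defined on $L_\RR$. Let $D$ be the cone on which $d$ and the exponents of $y,z$ are nonnegative. Each class in $L$ has a unique representative with $\min_k m_{jk}=0$ for all $j$, and this representative has $m_0=d$. Thus the monomials which are not divisible by any $x_{j1} \cdots x_{j5}$ correspond bijectively to $D \cap L$. Since they span $T$, the natural map $T \to \CC[D \cap L]$ is an isomorphism. Finally, $\dim T = n-1$ and there are $n+6$ variables, so the $b_j$ form a regular sequence.
\end{proof}

\begin{prop}\label{p:gr}
The associated graded ring of $\cR$ with respect to the powers of the ideal $(y,z)$ is $R \otimes_\CC T$. Moreover, $\cR$ and $\cR/(u_0)$ are domains.
\end{prop}

\begin{proof}
Let $A$ be $R$ or $R/(u_0)$. The initial form of $G_j-ey_j^5$ for the $(y,z)$-adic filtration of $A[x,y,z]$ is $b_j$, and the $b_j$ form a regular sequence in $A[x,y,z]$. When the initial forms of generators of an ideal form a regular sequence, they generate the initial ideal, because all their syzygies are Koszul syzygies and these lift (see \cite{VV}). Hence the associated graded ring of $A \otimes_R \cR$ is $A \otimes_\CC T \subseteq A[L]$. This is a domain by Proposition \ref{p:ring} (1). The filtration is finite in each degree $\lambda \in \Lambda$, so $A \otimes_R \cR$ is a domain as well.
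\end{proof}

\subsection{The Cox ring and the anticanonical class}\label{ss:Cox}

Let $V(u)$, $V(y)$, and $V(x,z)$ be the closed subsets of $\Spec \cR$ on which all the indicated variables vanish. Let $\widehat{X}$ be the complement of their union. The torus $\Spec \CC[\Lambda]$ acts on $\widehat{X}$. The action is free, since $\xi+i\eta$, $H$, $H-\eta$ is a basis of $\Lambda$ for every $i$. We denote the quotient by $X$.

\begin{thm}\label{t:Fano}
The variety $X$ is a Fano manifold of dimension $n$. We have $\Pic(X) = \Lambda$ and $H^0(X,\lambda) = \cR_\lambda$ for all $\lambda \in \Lambda$.
\end{thm}

\begin{proof}
\noindent\textbf{The first step}.
We show that $\Spec \cR$ is smooth of dimension $n+3$ outside $V(u) \cup V(x,z)$. By Proposition \ref{p:smooth}, it suffices to check that the Jacobian matrix of the seven equations in \eqref{eq:Cox} with respect to $(x,y,z)$ has rank $7$ there. If $ey_j \neq 0$, then the column of $y_j$ has exactly one nonzero entry, which lies in the $j$-th row. For the remaining indices $j$, we have $G_j=0$, and the corresponding rows are independent by Lemma \ref{l:snc}. This proves the assertion. In particular, $X$ is a smooth variety of dimension $n$.

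The same argument shows that $\dim V(u) = n$ and $\dim V(y) = n-4$. We also have $\dim V(x,z) \leq 11$. So the complement of $\widehat{X}$ in $\Spec \cR$ has codimension at least $3$.

\smallskip
\noindent\textbf{The second step}.
We show that $\cR$ is factorial. By Proposition \ref{p:ring} (3) and the grading by $\xi$, we have $\cR[u_0^{-1}] \simeq B[u_0^{\pm 1}]$, where
\[
B \coloneqq \CC[u_1,u_2,u_3,x,y,z]\big/\bigl(G_j-(u_1^2u_3-u_1u_2^2-u_2u_3)\,y_j^5 \bigm| 1 \leq j \leq 7\bigr).
\]
The ring $B$ is a complete intersection domain of dimension $n+2$. It is positively graded if $u_i$, $y$, and $(x,z)$ are given the weights $i$, $1$, and $2$. Its singular locus lies in $\{x=z=0\}$, and hence has codimension at least $4$. In particular, $B$ is normal.

By a theorem of Grothendieck \cite[Expos\'e XI, Corollaire 3.14]{Gro}, a local complete intersection which is regular in codimension at most $3$ is factorial. The class group of a normal positively graded $\CC$-algebra equals that of its local ring at the vertex \cite[Corollary 10.3]{Fos}. Hence $B$ is factorial, and so is $\cR[u_0^{-1}]$. Since $u_0$ is prime by Proposition \ref{p:gr}, Nagata's criterion shows that $\cR$ is factorial.

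It follows that $\mathcal{O}(\widehat{X}) = \cR$, that $\Pic(\widehat{X}) = 0$, and that the units on $\widehat{X}$ are constant. A line bundle on $X$ is the same as an equivariant line bundle on $\widehat{X}$, and such a bundle is therefore given by a unique character of the torus. Thus $\Pic(X) = \Lambda$ and $H^0(X,\lambda) = \cR_\lambda$.

\smallskip
\noindent\textbf{The third step}.
We show that $X$ is projective with ample anticanonical class. Let $W$ be the quotient by $\Spec \CC[\Lambda]$ of the space of all $(u_i)_i \neq 0$, $(x,z) \neq 0$, $y \neq 0$. It is a $\PP^5$-bundle over $\PP^{n-2} \times \PP^6$, and the hyperplane classes of the two factors are $H$ and $Y \coloneqq H-\eta$. Where $y_j \neq 0$, we have $e = G_j/y_j^5$ on $\widehat{X}$. So forgetting $e$ gives a closed embedding $X \hookrightarrow W$.

Taking the residue of $\Omega \wedge dx \wedge dz \wedge dy$ along the seven equations in \eqref{eq:Cox}, we obtain a nowhere vanishing homogeneous form of top degree on $\widehat{X}$. Its degree in $\Lambda$ is $-K_X$. By Proposition \ref{p:smooth}, we conclude that
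\[
-K_X = (\xi+6\eta) + (n-1)H + 7(H-\eta) - 35H = \xi + (n-30)H + Y.
\]
Since $-K_X - \deg u_i = (n-30-i)H + (1+i)Y$, this class is the restriction of the tautological class on
\[
W \simeq \PP\Bigl( \bigoplus_{i \in \{0,1,2,3,4,6\}} \mathcal{O}_{\PP^{n-2} \times \PP^6}(n-30-i,\ 1+i) \Bigr).
\]
All six summands are ample, and hence $-K_X$ is ample.
\end{proof}

\subsection{Inequivalent global Newton--Okounkov bodies}\label{ss:proofs}

For $a=1,2$, we grade the lattice $L \oplus \ZZ^4$ by $\Lambda$ as follows. On $L$, we use the degrees of the variables $x,y,z$. On $\ZZ^4$, we use $h\xi+\mu_a\eta$, with $\mu_a$ as in \eqref{eq:weights}. We denote this grading by $\deg_a$.

\begin{prop}\label{p:valuations}
For $a=1,2$, there is a saturated valuation $v_a$ on $\CC(X)$ such that $C(X,v_a)$ is identified with $D \times C_a$ by a graded unimodular transformation.
\end{prop}

\begin{proof}
Choose a total order on $L$ which is compatible with addition and which first compares the total degree in $(y,z)$. Order $L \oplus \ZZ^4$ lexicographically. Let $f \in \cR$ be nonzero and homogeneous. By Proposition \ref{p:gr}, its initial form is a sum $\sum_{m \in D \cap L} r_m \otimes m$ with bihomogeneous $r_m \in R$. Take the smallest $m$ with $r_m \neq 0$, and put
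\[
\widetilde{v}_a(f) \coloneqq (m, w_a(r_m)) \in L \oplus \ZZ^4.
\]
The map $\widetilde{v}_a$ is obtained by taking lowest terms successively in domains. So it is additive on products, and on each $\cR_\lambda$ it satisfies the inequality for sums and has one-dimensional leaves. We have $\deg_a \widetilde{v}_a(f) = \deg f$. By Theorem \ref{t:semigroups}, the image of $\widetilde{v}_a$ is the set of all lattice points of $D \times C_a$, and this set generates $L \oplus \ZZ^4$.

Each element of $\CC(X)^\times$ is a quotient $f/f'$ of homogeneous elements of the same degree. Setting $v_a(f/f') \coloneqq \widetilde{v}_a(f)-\widetilde{v}_a(f')$, we obtain a valuation on $\CC(X)$ with value group $\ker(\deg_a) \simeq \ZZ^n$. A lift of $\Lambda$ to a group of divisors is given by a multiplicative family $(\vartheta_\lambda)_{\lambda \in \Lambda}$ of homogeneous rational functions on $\widehat{X}$ with $\deg \vartheta_\lambda = \lambda$. It embeds $\cR_\lambda$ in $\CC(X)$ by $f \mapsto f/\vartheta_\lambda$. The graded unimodular transformation $(\lambda,p) \mapsto p+\widetilde{v}_a(\vartheta_\lambda)$ then identifies $S(X,v_a)$ with the image of $\widetilde{v}_a$.
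\end{proof}

\begin{thm}\label{t:main}
Let $X$ be the Fano manifold of Theorem \ref{t:Fano}, and $v_1,v_2$ the saturated valuations of Proposition \ref{p:valuations}.
\begin{enumerate}
\item[(1)] The cones $C(X,v_1)$ and $C(X,v_2)$ are not equidecomposable.
\item[(2)] No composition of graded combinatorial mutations and graded unimodular transformations maps $\Delta(X,\lambda,v_1)$ onto $\Delta(X,\lambda,v_2)$ for all big $\lambda$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{l:mutation}, it suffices to prove (1). Suppose that $D \times C_1$ and $D \times C_2$ are equidecomposable. Let $\phi \colon \Lambda \to \ZZ$ be the coefficient of $H$ in the basis $\xi,\eta,H$. The function $\phi \circ \deg_a$ vanishes on $\ZZ^4$, and it is positive on $D \setminus \{0\}$ because it equals $1$ on each of the variables $x,y,z$. By Proposition \ref{p:reduction} (1), the $\ZZ^2$-graded cones $C_1$ and $C_2$ are equidecomposable.

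The only point of height $0$ in $\cone(Q)$ is the origin. Hence $\varepsilon \coloneqq (0;0,0;1)$ is the only lattice point of bidegree $(0,5)$ in $C_a$. The image of $C_a$ modulo $\varepsilon$ is $\cone(Q)$, graded by $h$ and by $\mu_a \bmod 5$. By \eqref{eq:weights}, we have
\[
\mu_1 \equiv h-2(i-j) = \chi_1, \qquad \mu_2 \equiv h+(i-j) = \chi_2 \pmod 5.
\]
So Proposition \ref{p:reduction} (2) shows that $\cone(Q,\chi_1)$ and $\cone(Q,\chi_2)$ are equidecomposable. This contradicts Example \ref{ex:triangle}.
\end{proof}

\begin{thm}\label{t:powers}
For $r \geq 1$, there are saturated valuations $v_{\mathbf{a}}$, $\mathbf{a} \in \{1,2\}^r$, on the function field of the Fano manifold $X^r$ such that $C(X^r,v_{\mathbf{a}})$ and $C(X^r,v_{\mathbf{a}'})$ are not equidecomposable whenever $\mathbf{a} \neq \mathbf{a}'$.
\end{thm}

\begin{proof}
We have $\Pic(X^r) = \Lambda^r$, and the Cox ring of $X^r$ is $\cR^{\otimes r}$. Take the lexicographic product of $\widetilde{v}_{a_1},\ldots,\widetilde{v}_{a_r}$. As in Proposition \ref{p:valuations}, it gives a saturated valuation $v_{\mathbf{a}}$ whose global body is $\prod_{c=1}^r (D \times C_{a_c})$. Assume that $a_c \neq a'_c$, and let $\phi \colon \Lambda^r \to \ZZ$ be the sum of the positive gradings $\pi$ over all factors other than the $c$-th one. The face on which $\phi \circ \deg$ vanishes is the $c$-th factor. The assertion now follows from Proposition \ref{p:reduction} (1) and Theorem \ref{t:main}.
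\end{proof}

\begin{rem}
Theorem \ref{t:main} (1) remains true if an equidecomposition may change all degrees by one automorphism of $\Pic(X)$. Such an automorphism preserves the function $\lambda \mapsto \dim H^0(X,\lambda)$. The effective cone of $X$ is spanned by the basis $\xi$, $\eta$, $H-\eta$ of $\Lambda$, on which this function takes the distinct values $1$, $0$, $7$. So the automorphism is the identity.
\end{rem}

\begin{rem}\label{r:limits}
The proof relies on the class $\eta$, which is not effective although $5\eta$ is. A flag variety has no such class, and we do not know whether its saturated valuations can have inequivalent global bodies. We also do not know whether $\Delta(X,\lambda,v_1)$ and $\Delta(X,\lambda,v_2)$ are mutation equivalent for an individual ample $\lambda$. Theorem \ref{t:main} shows that such equivalences, if they exist, cannot come from one sequence of mutations valid for all big $\lambda$.
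\end{rem}

\end{document}
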